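\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\basin}{\mathcal{B}}
\newcommand{\tube}{\mathcal{T}}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\OR}{\mathrm{OR}}
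\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Complexity of Equilibrium Selection by T\^atonnement\\ in Fisher Markets with Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Fisher market with chores can have exponentially many competitive equilibria (CE), even when disutilities are linear. T\^atonnement is known to converge to one of them, and finding an arbitrary one was recently shown to be $\CLS$-complete. We study \emph{which} equilibria the dynamics select.

We first show that \emph{predicting t\^atonnement is $\PSPACE$-hard}. Given a linear market and initial prices, it is $\PSPACE$-hard to distinguish two outcomes: the limit is within $\eps$ of the initial prices, or a chore that starts with an $\eps$ share of all payments ends with a $1-\eps$ share. The proof controls an entire connected component of a sublevel set of the market's potential. It therefore covers continuous-time relative t\^atonnement, relative and multiplicative t\^atonnement with small steps, and the greedy Frank--Wolfe algorithm. For the last of these it also gives an unconditional exponential lower bound on the number of iterations.

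We then show that \emph{finding a locally stable CE is $\PLS$-complete}. Unless $\PLS=\CLS$, stable equilibria are thus strictly harder to find than arbitrary ones. Finding a CE of maximum Nash welfare, which is always stable, is $\NP$-hard.
\end{abstract}

\section{Introduction}

In a Fisher market with chores, agents are paid to carry out divisible tasks. Each agent must earn a prescribed amount and picks the least unpleasant bundle that pays it. Prices form a \emph{competitive equilibrium} (CE) when these choices cover every chore exactly once. Since Walras, the usual case for equilibrium has been a dynamic one: prices get there by \emph{t\^atonnement}, that is, by responding to excess demand. In the tradition of Arrow and Hurwicz~\cite{AH58}, the equilibria one should expect to see are those that are stable under such a process.

Chaudhury, Kroer, Mehta and Nan~\cite{CKMN25} brought this program to chores. They introduced a convergent process, \emph{relative t\^atonnement}, and showed that it descends a nonconvex potential. They also identified the stable equilibria of linear markets with the strict local minima of that potential. Liu et al.~\cite{LMT26} and Kroer, Mehta and Nan~\cite{KMN26} then proved that computing \emph{some} CE of a linear market is $\CLS$-complete.

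With linear goods, equilibrium prices are unique, so a convergence theorem says where the market ends up. With chores there can be exponentially many equilibria~\cite{BMSY17}, and the basic question about the dynamics remains.

\begin{center}
\emph{Can we tell which equilibrium a chores market will reach, or at least find one that is stable?}
\end{center}

\paragraph{Difficulty in the chores market: many equilibria.}
The choice of equilibrium matters already in the smallest markets.

\begin{example}
Two agents must each earn $\frac12$. Agent $i$ has disutility $1$ for chore $i$ and $3$ for the other chore. The equilibrium prices are $(\frac12,\frac12)$, $(\frac34,\frac14)$ and $(\frac14,\frac34)$. The first is unstable. From any start with $p_1>\frac12$, relative t\^atonnement reaches $(\frac34,\frac14)$, where the agents' disutilities are $\frac23$ and $2$. From $p_1<\frac12$ the roles are reversed.
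\end{example}

\paragraph{Predicting t\^atonnement.}
In general, deciding between two such outcomes is as hard as any problem solvable in polynomial space.

\begin{theorem*}[Informal; Theorem~\ref{thm:pspace} and Corollary~\ref{cor:dyn}]
In linear chores markets, it is $\PSPACE$-hard to approximate the limit of t\^atonnement from given initial prices, even within any fixed additive error below $\frac12$ on the unit price simplex.
\end{theorem*}

The theorem holds for an open set of initial prices, and it does not depend on the details of the adjustment rule. It applies to every process that reaches an equilibrium along a path on which the potential never rises more than slightly above its initial value. Both a convergent dynamics and a polynomial-time algorithm for approximate equilibria are available in these markets, yet neither helps to say where the dynamics go.

\paragraph{An exponential lower bound.}
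In our markets, every such path winds exponentially many times, so large steps do not help. This applies to the greedy Frank--Wolfe algorithm of~\cite{CKMN24}, which solves a linear program in each step and typically ends after 10 to 30 steps in experiments.

\begin{theorem*}[Informal; Corollary~\ref{cor:dyn}]
On inputs of size $s$, greedy Frank--Wolfe can take $2^{s^{\Omega(1)}}$ iterations, and computing its output is $\PSPACE$-complete.
\end{theorem*}

\paragraph{Stability of individual CE.}
One may instead ask for any equilibrium that the dynamics would sustain. We determine the complexity of this problem exactly.

\begin{theorem*}[Theorem~\ref{thm:pls}]
Finding a locally stable CE of a linear chores market is $\PLS$-complete.
\end{theorem*}

Recall that $\CLS=\mathsf{PPAD}\cap\PLS$~\cite{FGHS22}. So, unless $\PLS\subseteq\mathsf{PPAD}$, no path-following method of the kind captured by $\mathsf{PPAD}$ can guarantee a stable outcome. The selection of maximum Nash welfare, advocated in~\cite{BMSY17,CKMN25}, is $\NP$-hard to compute (Corollary~\ref{cor:nash}).

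\paragraph{Remark on scope.}
These are worst-case results. Our markets have unequal earning requirements and numbers with polynomially many bits. The initial prices are part of the instance. We make no claim about random initial prices, or about t\^atonnement with steps so large that the potential increases substantially.

\subsection{Technical Highlights}

\subsubsection{Markets with a prescribed potential}
The $\CLS$-hardness proofs turn a quadratic program into a market whose equilibria yield KKT points of the program. This does not say which KKT point is reached, or whether it is stable. We build a market together with a continuous decoding map on the \emph{whole} price simplex, such that low potential implies a low objective value. Every descending price path then decodes to a path in a sublevel set of the program. The construction also allows special variables, which we call \emph{switches}. Each is realized by a single chore tied to one other chore.

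\subsubsection{A sublevel set that computes}
We never solve the nonsmooth differential inclusion. Instead, we design a quadratic program one of whose sublevel sets contains a thin, exponentially long tube. Moving along the tube runs a reversible computation. A gentle slope points along the tube, and there is no KKT point before its end. Any descent process has to follow it.

All of this happens within an exponentially small range of prices. To make the answer visible, we add a switch whose price can grow until it dominates the market. A potential barrier holds this switch back everywhere except at the accepting state.

\subsubsection{Removing spurious stable equilibria}
A linear market represents a convex quadratic by a piecewise-linear function with exponentially many kinks. A kink next to a saddle of the program can be a local minimum of the market's potential, so local minimality does not transfer directly. A switch, however, has no kinks inside its range, and so it sits at an endpoint in every stable equilibrium. We use this to give a Max-Cut program in which integrality of the switches forces integrality of the cut variables, one after another.

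\subsection{Related Work}

\noindent\textbf{Computation of CE.}
Approximate equilibria for chores can be found in time polynomial in the inverse of the error~\cite{BCM22,CGMM22,CKMN24}. Exact ones can be found efficiently for a fixed number of agents or chores~\cite{BS24}, and the general problem is in $\CLS$~\cite{CGMM22}. The closest works to ours are the hardness proofs~\cite{LMT26,KMN26}, and Section~\ref{sec:embed} owes several ideas to them. Both approximate the market by a quadratic near fixed prices. Our folding chain is the maximum--minimum gadget of~\cite{LMT26}, and the passage through difference constraints with one agent per chore appears in~\cite{KMN26}. We add the global decoding map, the switches and the amplifier, and we give full proofs. Approximate second-order stationary points of general constrained problems are $\PLS$-complete~\cite{KPP26}; for the reason given above, this does not carry over to markets.

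\medskip
\noindent\textbf{Economic dynamics and their complexity.}
Relative t\^atonnement is from~\cite{CKMN25}, and a distributed multiplicative version is from~\cite{CKMN26}. Papadimitriou and Yannakakis~\cite{PY10} proved black-box lower bounds for price adjustment with general excess demand functions. $\PSPACE$-hardness of prediction is known for local search~\cite{JPY88}, homotopy methods~\cite{GPS13} and online gradient descent~\cite{CRW19}. Our result concerns explicitly given linear markets.

\medskip
\noindent\textbf{Computation by descent.}
Continuous Lyapunov systems driven by a counter were shown to simulate discrete computation in~\cite{SO03}. We use Bennett's reversible simulation~\cite{Ben89}, the idea of hazard-free switching~\cite{Eic65}, and the quadratic penalty for a gate from~\cite{FGHS25}.

\section{Preliminaries}

We write $\norm{\cdot}$ for the Euclidean norm and $[v]=\min\{1,\max\{0,v\}\}$ for truncation to $[0,1]$. Logarithms of vectors are taken coordinatewise. Rational inputs are given in binary.

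\subsection{Fisher Market with Chores}

A \emph{linear chores market} has $n$ agents and $m$ chores of unit supply, rational disutilities $d_{ij}>0$, and rational earning requirements $B_i>0$. We normalize $\sum_iB_i=1$, so the price simplex is $\Delta=\{p\in\RR^m_+:\sum_jp_j=1\}$. Let
\[
\beta_i(p)=\max_j \frac{p_j}{d_{ij}}.
\]
The pairs $(i,j)$ attaining this maximum are the edges of the \emph{minimum pain-per-buck (MPB) graph}. An \emph{earning flow} at $p$ is a matrix $b\ge0$ supported on these edges with $\sum_jb_{ij}=B_i$. The excess demand set $Z(p)$ consists of the vectors $e$ with $e_j=\sum_ib_{ij}/p_j-1$ for some earning flow, where $0/0=0$. A price vector $p\in\Delta$ is a CE if $0\in Z(p)$. Equilibrium prices are positive rationals of polynomial size~\cite{KMN26}.

The \emph{potential} is the scale-invariant function
\[
F(p)=\sum_iB_i\log\beta_i(p)-\log\sum_jp_j .
\]
On $\Delta$ it differs by a constant from the potential of~\cite{CKMN24,CKMN25}. For positive $p\in\Delta$ we have $F(p)=g(\log p)$, where $g(q)=\sum_iB_i\max_j(q_j-\log d_{ij})$ is convex. The subgradients of $g$ at $\log p$ are the vectors of column sums of earning flows. Hence, for positive $p\in\Delta$,
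\begin{equation}\label{eq:ce}
p\text{ is a CE}\iff \log p\text{ minimizes }g(q)-\ip pq\text{ over }q\in\RR^m .
\end{equation}

\subsection{Price Dynamics, Stability and Basins}

Let $e\in Z(p)$ denote an excess demand at the current prices, and $\bar e$ the average of its entries. We consider the following processes.
\begin{itemize}[nosep]
\item \emph{Relative t\^atonnement}~\cite{CKMN25}: $\dot p_j=-(e_j-\bar e)$, or $p_j^{k+1}=p_j^k-\eta_k(e_j^k-\bar e^k)$ in discrete time.
\item \emph{Multiplicative t\^atonnement}~\cite{CKMN26}: $p_j^{k+1}=p_j^k(1-\eta_ke_j^k)$.
\item \emph{Greedy Frank--Wolfe (GFW)}~\cite{CKMN24}: $p^{k+1}$ minimizes $\sum_iB_i\beta_i(p)/\beta_i(p^k)$ over $\Delta$. It is read off an optimal vertex of a linear program over the fixed polyhedron $\{(p,\beta'):p\in\Delta,\ p_j\le d_{ij}\beta_i'\}$. The method stops when $p^k$ is itself a minimizer.
\end{itemize}
A CE is \emph{locally stable} if every continuous-time trajectory of relative t\^atonnement that starts close enough to it in $\Delta$ converges to it.

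\begin{proposition}[\cite{CKMN24,CKMN25,CKMN26}]\label{prop:known}
In a linear chores market the following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item Every continuous-time trajectory starting in $\Delta$ stays in $\Delta$, does not increase $F$, and converges to a CE.
\item Every local minimum of $F$ on $\Delta$ is a CE. A CE is locally stable if and only if it is a strict local minimum of $F$ on $\Delta$.
\item There is an explicit $\bar\eta>0$ of polynomial size with the following property. If $0<\eta_k\le\bar\eta$, $\sum_k\eta_k=\infty$ and $\sum_k\eta_k^2<\infty$, then both discrete-time t\^atonnements, started at a positive point of $\Delta$, stay in $\Delta$, and all their limit points are CE.
\item GFW stops at a CE after finitely many iterations.
\end{enumerate}
\end{proposition}

\begin{definition}[Basin]
For $p^0\in\Delta$ and $\gamma>0$, the \emph{basin} $\basin(p^0,\gamma)$ is the connected component of $\{p\in\Delta:F(p)<F(p^0)+\gamma\}$ that contains $p^0$.
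\end{definition}

A basin is open in $\Delta$ and path-connected. The next lemma, proved in Appendix~\ref{app}, lets us treat all the processes at once.

\begin{lemma}\label{lem:basin}
Given a market, a positive $p^0\in\Delta$ and a rational $\gamma\in(0,1)$, one can compute $\eta^*>0$ in polynomial time such that the following lie in $\basin(p^0,\gamma)$, together with their limit points:
\begin{enumerate}[label=(\alph*),nosep]
\item every continuous-time trajectory from $p^0$;
\item the iterates from $p^0$ of either discrete-time t\^atonnement, if the steps are as in Proposition~\ref{prop:known}(iii) and $\sum_k\eta_k^2\le(\eta^*)^2$;
\item the polygonal path through the iterates of GFW from $p^0$.
\end{enumerate}
\end{lemma}

\subsection{Quadratic Programs and Local Search}

A point $\xi$ of a box $\Omega$ is an \emph{$\eps$-KKT point} of $\Phi$ if $\ip{\nabla\Phi(\xi)}{\xi'-\xi}\ge-\eps$ for all $\xi'\in\Omega$. It is a \emph{KKT point} if this holds with $\eps=0$. All boxes have rational sides of positive length. The following rounding fact is standard (compare~\cite{FGHS25,KMN26}); a proof is in Appendix~\ref{app}.

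\begin{lemma}\label{lem:round}
Given a rational quadratic $\Phi$ on a box and $\eps>0$, one can compute $\eps'>0$ in polynomial time with the following property. Every $\eps'$-KKT point $\xi$ is within $\ell_\infty$-distance $\eps$ of a KKT point that agrees with $\xi$ in each coordinate where $\xi$ is at an endpoint.
\end{lemma}

The class $\PLS$~\cite{JPY88} consists of the search problems reducible to finding a local optimum when feasibility, an initial solution, an integer cost and a neighbor map are computable in polynomial time. \textsc{Local Max-Cut} is $\PLS$-complete~\cite{SY91}. Given a symmetric nonnegative integer matrix $W$ with zero diagonal, it asks for $y\in\{\pm1\}^N$ with $y_u(Wy)_u\le0$ for all $u$.

\section{Markets with a Prescribed Potential}\label{sec:embed}

\subsection{Ratio Constraints}

Take a strongly connected digraph on a set $V$, with a positive rational $r_{uv}$ on each arc; parallel arcs are allowed. Suppose that
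\[
D=\{p\in\RR^V_{++}:\ p_v\le r_{uv}\,p_u\text{ for every arc }(u,v)\}
\]
is nonempty. Then the product of the ratios around any cycle is at least $1$. Let $d_{uv}$ be the least product along a walk from $u$ to $v$, so that $d_{uu}=1$. Given earning requirements $B$, consider the market with agents $V$, chores $V$ and disutilities $d$. Put $\Psi(p)=\sum_uB_u\log p_u-\log\sum_up_u$.

\begin{lemma}\label{lem:ratio}
In this market:
\begin{enumerate}[label=(\roman*),nosep]
\item For every $p\in\Delta$ we have $\beta(p)\in D$ and $\Psi(\beta(p))\le F(p)$. On $D$ we have $\beta(p)=p$ and $F=\Psi$.
\item Every CE $p$ lies in $D$, and $\ip{B-p}{\log p'-\log p}\ge0$ for all $p'\in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $d_{uw}\le d_{uv}d_{vw}$ gives $\beta_v(p)\le d_{uv}\beta_u(p)$, so $\beta(p)\in D$. Since $d_{uu}=1$, we have $\beta(p)\ge p$, and therefore $\Psi(\beta(p))\le F(p)$. If $p\in D$, then $p_v\le d_{uv}p_u$ for all $u,v$, so $\beta(p)=p$.

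At a CE, each chore $v$ is MPB for some agent $u$. Thus $p_v=d_{uv}\beta_u(p)\ge\beta_v(p)$, and $p=\beta(p)\in D$. The inequality in (ii) follows from~\eqref{eq:ce}, because $g(\log p')=\ip B{\log p'}$ on $D$.
\end{proof}

\subsection{Squaring by Folding}

Fix $R\ge1$ and let $\rho_k=R2^{-k}$. A \emph{chain} of length $K$ on two numbers $a_0,b_0\in[-R/2,R/2]$ consists of variables $a_k,b_k\in[-2R,2R]$, for $k=1,\dots,K$, subject to
\begin{equation}\label{eq:chain}
a_k\ge\max\{a_{k-1},b_{k-1}\}-\rho_k,\qquad b_k\le\min\{a_{k-1},b_{k-1}\}.
\end{equation}
All of these are difference constraints. The \emph{canonical} assignment has equality in~\eqref{eq:chain}. It lies in $[-3R/2,R/2]$, so it is feasible. Put $s_k=a_k-b_k$ and define the affine function $S=\sum_{k=1}^K(2\rho_ks_k+\rho_k^2)$.

\begin{lemma}\label{lem:chain}
Every feasible assignment has $S\ge s_0^2-8R\rho_K$. The canonical one has $S\le s_0^2$.
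\end{lemma}
\begin{proof}
Let $H_\rho(s)=\max_{|\theta|\le\rho}(2\theta s-\theta^2)$. Then $0\le H_\rho(s)\le2\rho|s|$, and $H_\rho(s)=s^2$ for $|s|\le\rho$. Shifting $\theta$ by $\rho_k$ and using $s_k+\rho_k\ge|s_{k-1}|$, we get
\[
H_{\rho_k}(s_k)+2\rho_ks_k+\rho_k^2=\max_{0\le\theta\le\rho_{k-1}}\bigl(2\theta(s_k+\rho_k)-\theta^2\bigr)\ge H_{\rho_{k-1}}(s_{k-1}),
\]
with equality for the canonical assignment. Summing gives $S+H_{\rho_K}(s_K)\ge s_0^2$, again with equality in the canonical case. Finally, $|s_K|\le4R$.
\end{proof}

\subsection{The Embedding Theorem}

A \emph{program with switches} is a function of $\xi=(z,y)\in\RR^N\times\RR^J$ on a box $\Omega$ of the form
\begin{equation}\label{eq:switch}
\Phi(z,y)=Q(z)+\sum_{k=1}^J\Bigl((c_k-z_{a(k)})\,y_k-\tfrac12y_k^2\Bigr).
\end{equation}
Here $Q$ is any rational quadratic polynomial, the $c_k$ are rational, and $a(k)\in\{1,\dots,N\}$. The variables $y_k$ are the \emph{switches}.

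\begin{theorem}\label{thm:embed}
Given a program with switches and a rational $\eps\in(0,1)$, one can compute in polynomial time a linear chores market and a rational $\lambda>1$ with the following properties. There are a constant $F_0$ and a continuous map $\pi:\Delta\to\Omega$ such that, with $\tilde F=\lambda(F-F_0)$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\Phi(\pi(p))\le\tilde F(p)+\eps$ for every $p\in\Delta$.
\item For rational $\xi\in\Omega$, one can compute in polynomial time a positive rational $p\in\Delta$ with $\norm{\pi(p)-\xi}_\infty\le\eps$ and $\tilde F(p)\le\Phi(\xi)+\eps$.
\item For every CE $p$, the point $\pi(p)$ is within $\ell_\infty$-distance $\eps$ of a KKT point of $\Phi$. If $p$ is locally stable, this KKT point can be chosen with every switch at an endpoint of its range.
\item Each coordinate of $\pi(p)$ is a monotone function of one ratio $\beta_v(p)/\beta_u(p)$, and can be evaluated to any number of bits in polynomial time.
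\end{enumerate}
\end{theorem}

\begin{proof}
Choose $R\ge1$ so that all sides of $\Omega$ lie in $[-R/2,R/2]$. We fix small positive rationals $\mu,\nu,\delta$, in this order. The factor hidden in $O(\mu)$, $O(\nu)$ or $O(\delta^j)$ is computable in polynomial time, and depends only on the input and on the parameters fixed earlier. Every smallness requirement below can therefore be met with polynomially many bits.

\medskip\noindent\emph{Step 1: nodes and constraints.}
The set $V$ contains a ground node $0$, main nodes $1,\dots,N$, and switch nodes $h_1,\dots,h_J$. For each pair $0\le u<v\le N$, it also contains the nodes of a chain on $x_u,x_v$. All chains have the least length $K$ with $\rho_K\le\nu$. For $x\in\RR^V$ with $x_0=0$, define $\xi(x)=(z,y)$ by
\[
z_u=x_u,\qquad y_k=x_{h_k}-x_{a(k)} .
\]
Let $X$ be the set of such $x$ that satisfy $\xi(x)\in\Omega$ and all chain constraints. Each constraint has the form $x_v-x_u\le\tau$, and the corresponding arcs $(u,v)$ form a strongly connected digraph. Every $\xi\in\Omega$ has a lift $\hat x(\xi)\in X$ in which all chains are canonical.

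\medskip\noindent\emph{Step 2: an affine function minus a variance.}
Set $z_0=0$. The squares $(z_u-z_v)^2$ span all quadratic forms, so we can write
\[
Q(z)+\tfrac12\sum_kz_{a(k)}^2=\sum_{0\le u<v\le N}\Gamma_{uv}(z_u-z_v)^2+Q_1(z)
\]
with $Q_1$ affine. Put $\sigma=\mu^2/(2\max\{1,\max|\Gamma_{uv}|\})$, and take $\nu\le\sigma$. Give weight $w_u=\mu$ to each main node and weight $\sigma$ to each switch node. Divide a total weight $\nu$ equally among the chain nodes. The ground gets the rest of a unit, so $w_0=1-O(\mu)\ge\mu$. Then
\[
\alpha_{uv}:=\sigma\Gamma_{uv}+\tfrac12w_uw_v\in[0,w_uw_v]\qquad(0\le u<v\le N).
\]
With $S_{uv}$ the affine function of the chain on $x_u,x_v$, define
\begin{align*}
G(x)&=\sum\alpha_{uv}S_{uv}(x)+\sigma\bigl(Q_1(z)+\ip cy\bigr),\qquad
E(x)=G(x)-\tfrac12\sum_{\{u,v\}\subset V}w_uw_v(x_u-x_v)^2,\\
G_0(\xi)&=C(\xi)+\sigma\bigl(Q_1(z)+\ip cy\bigr),\qquad\text{where } C(\xi)=\sum\alpha_{uv}(z_u-z_v)^2 .
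\end{align*}
Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:G}
G(x)\ge G_0(\xi(x))-O(\nu)\quad(x\in X),\qquad G(\hat x(\xi))\le G_0(\xi)\quad(\xi\in\Omega).
\end{equation}

Split the sum subtracted in $E$ into two parts. The pairs that contain a chain node have total weight at most $\nu$, so they contribute $O(\nu)$ to values and to directional derivatives within $X$. The other pairs give a quadratic $P(\xi)$. In $P$, the pairs within $\{0,\dots,N\}$ cancel the terms $\frac12w_uw_v$ in $C$. The pair $\{0,h_k\}$ gives $\frac12\sigma w_0(z_{a(k)}+y_k)^2$. Each remaining pair has weight at most $\sigma\mu$. Hence
\begin{equation}\label{eq:GP}
G_0-P=\sigma(\Phi+\Phi_1),\qquad\text{where $\Phi_1$ is a quadratic with coefficients $O(\mu)$.}
\end{equation}

\medskip\noindent\emph{Step 3: the market.}
Write $G(x)=\ip\ell x+\text{const}$. As $x_0=0$, we may choose $\ell_0$ so that $\sum_u\ell_u=0$. Apply Lemma~\ref{lem:ratio} with
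\[
B=w+\delta\ell,\qquad r_{uv}=\frac{w_v}{w_u}\,(1+\delta\tau+\delta^2\tau^2)\quad\text{for each constraint }x_v-x_u\le\tau .
\]
For small $\delta$ the vector $B$ is positive, and its entries sum to $1$. Give a positive price vector the coordinates
\[
x_u(p)=\frac1\delta\log\frac{p_u/w_u}{p_0/w_0}.
\]
Then $p\in D$ if and only if $x(p)\in X'$, where $X'$ is defined like $X$ with each $\tau$ replaced by $\delta^{-1}\log(1+\delta\tau+\delta^2\tau^2)\in[\tau,\tau+\delta\tau^2]$. In particular $X\subseteq X'$.

Every $x\in X'$ is within $O(\delta)$ of a point $x^\circ\in X$. Indeed, let $\dist$ be the shortest-path distance for the arc lengths $\tau$. The numbers $\max_v(x_v-\dist(u,v))$ satisfy all constraints and lie in $[x_u,x_u+O(\delta)]$. A common shift makes the ground coordinate zero.

Let $p\in D\cap\Delta$, $x=x(p)$ and $\bar x=\ip wx$. Then $p_u$ is proportional to $w_u\exp(\delta x_u)$. Moreover, $\sum_{\{u,v\}}w_uw_v(x_u-x_v)^2$ is the variance of $x$ under $w$. Taylor expansion gives, for a constant $F_0$,
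\begin{equation}\label{eq:taylor}
\Psi(p)=F_0+\delta^2E(x)+O(\delta^3),\qquad
B_u-p_u=\delta\underbrace{\bigl(\ell_u-w_u(x_u-\bar x)\bigr)}_{\partial_uE(x)}+O(\delta^2).
\end{equation}
Set $\lambda=1/(\sigma\delta^2)$. Let $\pi(p)$ be the point $\xi(x(\beta(p)))$ with each coordinate clipped to its range. This map is continuous and satisfies (d).

\medskip\noindent\emph{Step 4: values.}
Let $p\in\Delta$ and $x=x(\beta(p))\in X'$. By Lemma~\ref{lem:ratio}(i) and~\eqref{eq:G}--\eqref{eq:taylor},
\[
\tilde F(p)\ge E(x^\circ)/\sigma-O(\delta)\ge\Phi(\xi(x^\circ))-O(\mu)-O(\nu)-O(\delta).
\]
Since $\pi(p)$ is within $O(\delta)$ of $\xi(x^\circ)$, this proves (a).

For (b), the real vector $p\in\Delta$ with $x(p)=\hat x(\xi)$ lies in $D$. It has $\pi(p)=\xi$ and $\tilde F(p)\le\Phi(\xi)+O(\mu)+O(\nu)+O(\delta)$. As functions of $\log p$, both $F$ and $\delta\pi$ are $2$-Lipschitz for the $\ell_\infty$ norm. A rational approximation with polynomially many bits therefore suffices.

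\medskip\noindent\emph{Step 5: equilibria.}
Let $p$ be a CE, $x=x(p)$ and $\xi^\circ=\xi(x^\circ)$. Lemma~\ref{lem:ratio}(ii) and~\eqref{eq:taylor} give $\ip{\nabla E(x^\circ)}{x'-x^\circ}\ge-O(\delta)$ for all $x'\in X$. Take $x'=\hat x(\xi')$. Since $G$ is affine, \eqref{eq:G} and~\eqref{eq:GP} yield
\begin{align*}
-O(\nu)-O(\delta)&\le G_0(\xi')-G_0(\xi^\circ)-\ip{\nabla P(\xi^\circ)}{\xi'-\xi^\circ}\\
&=\sigma\ip{\nabla(\Phi+\Phi_1)(\xi^\circ)}{\xi'-\xi^\circ}+C(\xi'-\xi^\circ).
\end{align*}
For $\xi\in\Omega$, put $\xi'=\xi^\circ+\sigma\mu(\xi-\xi^\circ)$ and divide by $\sigma^2\mu$. As $C(\xi-\xi^\circ)\le2R^2$, we obtain
\[
\ip{\nabla\Phi(\xi^\circ)}{\xi-\xi^\circ}\ge-O(\mu)-O(\nu)-O(\delta).
\]
The same holds with $\pi(p)$ in place of $\xi^\circ$. We choose the parameters so that this error is below the $\eps'$ of Lemma~\ref{lem:round}, which gives the first part of (c).

Suppose now that $p$ is locally stable. Then it is a local minimum of $\Psi$ on $D$. The node $h_k$ lies on exactly two arcs. If both were slack, $\log p_{h_k}$ could move in both directions within $D$. This is impossible at a local minimum, because $\Psi$ is strictly concave in $\log p_{h_k}$. So one of the two arcs is tight, and $\pi(p)$ has $y_k$ at an endpoint. Lemma~\ref{lem:round} preserves this.
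\end{proof}

\subsection{Amplifying One Switch}

All equilibria of the market above are within $O(\delta)$ of $w$. Relaxing a single constraint adds distant ones. For a program with one switch, let $y(p)$ denote the switch coordinate of $\pi(p)$.

\begin{proposition}\label{prop:amp}
Suppose that $J=1$, that $y$ ranges over $[0,2]$, and that $c_1-z_{a(1)}\le\frac12$ on $\Omega$. Then one can compute in polynomial time a market with a distinguished chore $h$ such that parts (b) and (d) of Theorem~\ref{thm:embed} hold, part (a) holds whenever $y(p)<2$, and every CE $p$ is of one of two types:
\begin{itemize}[nosep]
\item \emph{far}: $y(p)=2$ and $p_h\ge1-\eps$;
\item \emph{near}: $y(p)\le1$, and $\pi(p)$ is within $\ell_\infty$-distance $\eps$ of a KKT point of $\Phi$.
\end{itemize}
A price vector $p^0$ produced by (b) has $p^0_h\le\eps$, and is within $\ell_1$-distance $\eps$ of every near CE.
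\end{proposition}
\begin{proof}
Let $h=h_1$ and $a=a(1)$. In the construction above, replace the ratio on the arc $(a,h)$ by $M=2/(\mu\eps)$. This gives a cone $D'\supseteq D$ and, by Lemma~\ref{lem:ratio}, a new market with the same $\Psi$. Define $\pi$ by the same formula. If $y(p)<2$, then $\beta(p)\in D$, so the proof of (a) applies. The proofs of (b) and (d) are unchanged.

Let $p\in D'$ be a CE and $x=x(p)$. If $x_h-x_a<1$, then $p\in D$, and Lemma~\ref{lem:ratio}(ii) holds in particular for all $p'\in D$. Step 5 then shows that $p$ is near. Both $p$ and $p^0$ are within $O(\delta)$ of $w$, and $w_h=\sigma$. This gives the last sentence of the statement.

Suppose instead that $x_h-x_a\ge1$. Lower the price of $h$ until $x_h-x_a=1$, and renormalize. The result is a point $p'\in D\cap\Delta$ with $p'_h\le p_h$. At this point $\bar x=O(\mu)$, and $\ell_h=\sigma c_1$. By~\eqref{eq:taylor},
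\[
B_h-p_h'=\delta\sigma\bigl(c_1-x_a-1+O(\mu)\bigr)+O(\delta^2)<0 .
\]
Thus $p_h>B_h$. By Lemma~\ref{lem:ratio}(ii), it must be infeasible to raise $p_h$ alone. So $p_h=Mp_a$ and $y(p)=2$. The coordinates $x_u$ with $u\ne h$ obey the old bounds, so $p_u\le2w_up_a/\mu$ for small $\delta$. These prices sum to at most $2p_a/\mu=\eps p_h$. Hence $p_h\ge1-\eps$.
\end{proof}

\section{Predicting T\^atonnement}

\begin{theorem}\label{thm:pspace}
Fix a language $\mathcal L\in\PSPACE$. Given a word $\omega$ and a rational $\eps\in(0,\frac12)$, one can compute in polynomial time a linear chores market with $m$ chores, a chore $h$, a positive rational $p^0\in\Delta$ with $p_h^0\le\eps$, and a rational $\gamma\in(0,1)$, such that every CE $p^*\in\basin(p^0,\gamma)$ satisfies:
\begin{enumerate}[label=(\roman*),nosep]
\item if $\omega\in\mathcal L$, then $p_h^*\ge1-\eps$;
\item if $\omega\notin\mathcal L$, then $\norm{p^*-p^0}_1\le\eps$;
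\item every polygonal path from $p^0$ to $p^*$ in $\basin(p^0,\gamma)$ has at least $2^{|\omega|}/(2m)$ segments.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dyn}
For each process in Lemma~\ref{lem:basin}, it is $\PSPACE$-hard to approximate a limit point within any fixed $\ell_\infty$-error below $\frac12$. GFW needs $2^{s^{\Omega(1)}}$ iterations on some inputs of size $s$. Finding a CE in a given basin around a positive $p^0$, and computing the output of GFW under any polynomial-time tie-breaking rule, are $\PSPACE$-complete.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:known} and Lemma~\ref{lem:basin}, all limit points are CE in the basin. The lower bounds follow from Theorem~\ref{thm:pspace} with $\eps$ a small constant. The iterates of GFW come from vertices of a fixed polyhedron, so GFW runs in polynomial space, and it ends at a CE in the basin.
\end{proof}

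We start from a standard form of polynomial-space computation. Its proof, following Bennett~\cite{Ben89}, is in Appendix~\ref{app}.

\begin{lemma}\label{lem:rev}
From $\omega$ one can compute in polynomial time an integer $K\ge|\omega|$ in unary, Boolean circuits for a permutation $\Pi$ of $\{0,1\}^\ell$ and for its inverse, and strings $a^0,a^*\in\{0,1\}^\ell$, such that $\Pi^{2^{K+1}}(a^0)=a^*$ if and only if $\omega\in\mathcal L$.
\end{lemma}

\subsection{A Clocked Network}

Let $T_0=8\cdot2^K$ and $T=T_0+2$. The network has a variable $t\in[0,T]$ and a set of \emph{gates}. Gate $i$ has a value $z_i\in[0,1]$ and an affine input $I_i(t,z)$. Its \emph{residual} is
\[
r_i=z_i-[I_i(t,z)] .
\]
Let $a_{ij}$ be the coefficient of $z_j$ in $I_i$. The \emph{dependency graph} has an arc from $j$ to $i$ when $a_{ij}\ne0$. There are three kinds of gates.

\paragraph{Clock gates.}
These form an acyclic subnetwork that reads only $t$. Six of them are \emph{signals}, named hold, write and erase for each of two registers $\rA,\rB$. When the residuals vanish, the signals are $8$-periodic functions of $\bar t=\min\{t,T_0\}$. They are linear between consecutive integers and take the following values.
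\[
\begin{array}{c|cccccccc}
\bar t\bmod 8&0&1&2&3&4&5&6&7\\\hline
H_\rA&1&1&1&0&0&0&1&1\\
W_\rA&0&0&0&0&0&1&1&0\\
E_\rA&0&0&1&1&0&0&0&0\\\hline
H_\rB&0&0&1&1&1&1&1&0\\
W_\rB&0&1&1&0&0&0&0&0\\
E_\rB&0&0&0&0&0&0&1&1
\end{array}
\]
Shifting time by $4$ exchanges $\rA$ and $\rB$.

Each signal needs only $O(K)$ gates. It has the form $[\rho-\dist(\bar t-c,8\mathbb Z)]$ with $\rho\in\{\frac32,3\}$ and $c\in[0,8]$, and $\bar t=T_0[t/T_0]$. The tent map $\tau(s)=[2s]-[2s-1]$ satisfies $\tau^j(s)=2\dist(2^{j-1}s,\mathbb Z)$ on $[0,1]$. Therefore $\dist(\bar t-c,8\mathbb Z)=4\tau^{K+2}\bigl((\bar t-c+8)/2^{K+4}\bigr)$.

\paragraph{Logic gates.}
These read signals and other logic gates, and are of the types
\[
\mathrm{NOT}(u)=[2-3u],\qquad \AND(u,v)=[3u+3v-4],\qquad \OR(u,v,w)=[3u+3v+3w-1].
\]
A logic gate is \emph{saturated} if $I_i\le-1$ or $I_i\ge2$. This happens whenever those of its arguments that equal $0$ or $1$ already determine its Boolean value.

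The registers $\rA,\rB$ consist of $\ell$ OR gates each. Acyclic circuits of NOT and AND gates compute $\Pi$ and $\Pi^{-1}$ of each register. The registers are wired by
\begin{equation}\label{eq:reg}
\rA_k=\OR\bigl(\AND(H_\rA,\rA_k),\ \AND(W_\rA,\Pi(\rB)_k),\ \AND(E_\rA,\Pi^{-1}(\rB)_k)\bigr),
\end{equation}
and by the same formula with $\rA$ and $\rB$ exchanged. Deleting the register gates leaves an acyclic graph. So $t$ and the two registers determine values for all other gates at which those gates have zero residual.

\paragraph{The output gate.}
Let $z^*$ be the Boolean values of the logic gates determined in this way by $t=0$, $\rA=a^*$ and $\rB=0$. The output gate $o$ has the input
\[
I_o=t-T_0-1-20\sum_{i\text{ logic}}|z_i-z_i^*| ,
\]
which is affine for $z$ in the unit cube. No gate reads $o$.

\begin{lemma}\label{lem:curve}
There is a continuous curve $\zeta(t)$, $t\in[0,T]$, of gate values with zero residuals, such that $\zeta(0)$ is computable in polynomial time and:
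\begin{enumerate}[label=(\roman*),nosep]
\item for each $t$, every cycle of the dependency graph contains a logic gate saturated at $(t,\zeta(t))$;
\item for $t\ge T_0$, all logic gates are saturated;
\item if $\omega\in\mathcal L$, then the logic gates equal $z^*$ for $t\ge T_0$, and $\zeta_o(T)=1$;
\item if $\omega\notin\mathcal L$, then $\zeta_o\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We specify the registers and check~\eqref{eq:reg}. Every cycle contains a register gate. A cycle that avoids $\rA$ must be a \emph{hold loop}, consisting of $\rB_k$ and $\AND(H_\rB,\rB_k)$; the same is true with the registers exchanged. Start at $t=0$ with $\rA=a:=a^0$ and $\rB=0$, and let $a'=\Pi(a)$. Throughout $[0,4]$ we have $W_\rA=E_\rB=0$.

On $[0,1]$ we have $H_\rA=1$ and $E_\rA=H_\rB=0$. Set $\rA=a$ and $\rB_k=[3\AND(W_\rB,a'_k)-1]$. The equations hold, and $\rB$ moves continuously from $0$ to $a'$. The gates of $\rA$ are saturated, and so are the AND gates in the hold loops of $\rB$.

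On $[1,3]$ set $\rA=a$ and $\rB=a'$. If $a_k=0$, then all three arguments of the OR in~\eqref{eq:reg} are $0$, because $\Pi^{-1}(a')=a$ and $W_\rA=0$. If $a_k=1$, then one argument is $1$, because $H_\rA=1$ on $[1,2]$ and $E_\rA=1$ on $[2,3]$. The same reasoning applies to $\rB$, since $E_\rB=0$, $W_\rB=1$ on $[1,2]$, and $H_\rB=1$ on $[2,3]$. So the equations hold and all register gates are saturated.

On $[3,4]$ we have $H_\rB=1$ and $W_\rB=H_\rA=0$. Set $\rB=a'$ and $\rA_k=[3\AND(E_\rA,a_k)-1]$. The equations hold, and $\rA$ moves continuously from $a$ to $0$. The gates of $\rB$ are saturated, and so are the AND gates in the hold loops of $\rA$.

At $t=4$ we are in the initial situation with the registers exchanged and $a$ replaced by $\Pi(a)$. Repeating the argument, we reach $t=T_0$ with $\rA=\Pi^{2^{K+1}}(a^0)$ and $\rB=0$. From then on, the signals and logic gates are constant and Boolean. This proves (i) and (ii). For (iii) and (iv), note that $I_o\le-1$ for $t\le T_0$, and that the final logic values equal $z^*$ exactly when $\omega\in\mathcal L$. Otherwise they differ from $z^*$ by $1$ in some coordinate.
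\end{proof}

Let $A\ge2$ be an integer bounding the absolute row and column sums of $(a_{ij})$. Put $C=A^{n_g}$, where $n_g$ is the number of gates. Define the \emph{tube} $\tube$ by the condition that $|z_i-\zeta_i(t)|\le\frac1{20}$ for all logic gates $i$.

\begin{lemma}\label{lem:tube}
If $(t,z)\in\tube$ and $\norm r_\infty\le1/(100C)$, then $\norm{z-\zeta(t)}_\infty\le\frac1{100}$. Moreover, every logic gate saturated at $(t,\zeta(t))$ has $I_i(t,z)\le-\frac12$ or $I_i(t,z)\ge\frac32$.
\end{lemma}
\begin{proof}
Truncation is $1$-Lipschitz. So the error $|z_i-\zeta_i(t)|$ is at most $\norm r_\infty$ plus $A$ times the largest error of a gate read by $i$. In topological order, this bounds the errors of the clock gates by $C\norm r_\infty\le\frac1{100}$.

The input of a logic gate therefore differs from its value on the curve by at most $\frac9{20}$. This proves the second claim, and shows that the saturated gates have error at most $\norm r_\infty$. By Lemma~\ref{lem:curve}(i), the remaining gates can be ordered topologically. Continuing the recursion bounds every error by $(1+A+\dots+A^{n_g-1})\norm r_\infty\le\frac1{100}$.
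\end{proof}

\subsection{The Quadratic Program}

Give each gate two slack variables $s_i,s_i'\in[0,U]$, where $U$ bounds all $|I_i|$. With $v_i=I_i-s_i+s_i'$, let
\[
\psi_i=\tfrac12(z_i-v_i)^2+s_i(1-z_i)+s_i'z_i=\tfrac12z_i^2-z_iI_i+\bigl(\tfrac12v_i^2+s_i\bigr).
\]
The last bracket is convex in the slacks and strictly convex in $v_i$. For every $\theta\in[0,1]$,
\[
\tfrac12v_i^2+s_i\ \ge\ \theta v_i-\tfrac12\theta^2+s_i\ \ge\ \theta I_i-\tfrac12\theta^2 .
\]
For $\theta=[I_i]$, equality holds at $s_i=\max\{0,I_i-1\}$ and $s_i'=\max\{0,-I_i\}$. Also, $[I_i]$ minimizes the $1$-strongly convex function $\frac12\theta^2-\theta I_i$ on $[0,1]$. Consequently,
\begin{equation}\label{eq:psi}
\psi_i\ge\tfrac12r_i^2,\qquad\text{and slacks that minimize $\psi_i$ have }v_i=[I_i].
\end{equation}
If $r_i=0$, the minimum over the slacks is $0$.

Add one switch $y\in[0,2]$, set $\Lambda=8(100C)^2$, and define
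\[
\Phi=\Lambda\sum_i\psi_i-\frac t{100T}+\bigl(\tfrac12-z_o\bigr)y-\tfrac12y^2,
\qquad \Sigma=\{\xi\in\Omega:\Phi(\xi)\le\tfrac1{100}\},
\]
where $\Omega$ is the box of all variables $(t,z,s,s',y)$. This is a program with one switch, and it satisfies the hypotheses of Proposition~\ref{prop:amp}. We regard $\tube$ as a subset of $\Omega$.

\begin{lemma}\label{lem:qp}
The set $\Sigma$ has the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item On $\tube\cap\Sigma$ we have $\norm{z-\zeta(t)}_\infty\le\frac1{100}$. A path in $\Sigma$ that meets $\tube$ lies in $\tube$.
\item A point of $\Sigma$ with $y=\frac12$ has $z_o\ge\frac15$, $t>T_0+1$, and $\sum_{i\text{ logic}}|z_i-z_i^*|<\frac1{20}$.
\item A KKT point in $\Sigma$ with $y<2$ has $y\le\frac15$. If it also lies in $\tube$, then $t=T$ and $\omega\notin\mathcal L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The switch terms are at least $-3$, so $\Lambda\sum_i\psi_i\le4$ on $\Sigma$. By~\eqref{eq:psi}, $\norm r_\infty\le1/(100C)$ on $\Sigma$. Lemma~\ref{lem:tube} gives the bound in (i). Hence $\tube\cap\Sigma$ is both open and closed in $\Sigma$, which gives the rest of (i).

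Since $\psi_i\ge0$, every point of $\Sigma$ satisfies
\begin{equation}\label{eq:bar}
\bigl(\tfrac12-z_o\bigr)y-\tfrac12y^2\le\tfrac1{50}.
\end{equation}
For $y=\frac12$ this says $z_o\ge0.21$. Then $[I_o]=z_o-r_o>0$, so $I_o>0$, and (ii) follows.

Consider a KKT point in $\Sigma$ with $y<2$. Then $\partial_y\Phi=\frac12-z_o-y\ge0$, with equality if $y>0$. So $z_o\le\frac12$, and~\eqref{eq:bar} gives $\frac12y^2\le\frac1{50}$, that is, $y\le\frac15$.

Suppose the point also lies in $\tube$. By convexity the slacks are optimal, so $v_i=[I_i]$ and $z_i-v_i=r_i$. Differentiating gives
\[
\partial_{z_i}\Phi=\Lambda(z_i-I_i-f_i),\qquad\text{where }f_i=\sum_ka_{ki}r_k+\frac y\Lambda\mathbf 1_{\{i=o\}} .
\]
The KKT condition for $z_i$ is therefore $z_i=[I_i+f_i]$, that is,
\begin{equation}\label{eq:back}
r_i=[I_i+f_i]-[I_i].
\end{equation}
We have $|f_i|\le A/(100C)+2/\Lambda<\frac12$. By Lemma~\ref{lem:tube} and~\eqref{eq:back}, $r_i=0$ for every logic gate saturated at $(t,\zeta(t))$. No gate reads $o$, so $f_o=y/\Lambda\ge0$ and $r_o\ge0$.

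Let $\mathcal G$ be the set of gates other than $o$ and the saturated logic gates. We claim that $a_{oi}r_o=0$ for $i\in\mathcal G$. If $t\le T_0$, then $I_o\le-1$, and so $r_o=0$. If $t>T_0$, then all gates read by $o$ are saturated, by Lemma~\ref{lem:curve}(ii). It follows that $f_i=\sum_{k\in\mathcal G}a_{ki}r_k$ for $i\in\mathcal G$. The set $\mathcal G$ induces an acyclic graph. Applying~\eqref{eq:back} in reverse topological order gives $r_i=0$ on $\mathcal G$.

Only $r_o$ can thus be nonzero, and
\[
\partial_t\Phi=-\frac1{100T}-\Lambda r_o<0 .
\]
Hence $t=T$. By (i), $\zeta_o(T)\le z_o+\frac1{100}<1$. Lemma~\ref{lem:curve}(iii) shows that $\omega\notin\mathcal L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pspace}}

Decrease $\eps$ so that $\eps\le\frac1{1000}$ and $\Phi$ changes by at most $\frac1{200}$ between points of $\Omega$ at $\ell_\infty$-distance at most $\eps$. Apply Proposition~\ref{prop:amp} to $\Phi$. Let $\xi^0$ be the point with $t=0$, $z=\zeta(0)$, optimal slacks and $y=0$. Then $\xi^0\in\tube$ and $\Phi(\xi^0)=0$. Let $p^0$ be the price vector that part (b) produces for $\xi^0$, and put $\gamma=1/(400\lambda)$.

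For $p\in\basin(p^0,\gamma)$ with $y(p)<2$, parts (a) and (b) give $\Phi(\pi(p))\le\frac1{400}+2\eps\le\frac1{200}$. Thus
\begin{equation}\label{eq:ball}
\text{all points of $\Omega$ within $\ell_\infty$-distance $\eps$ of $\pi(p)$ lie in }\Sigma .
\end{equation}
In particular the segment from $\xi^0$ to $\pi(p^0)$ lies in $\Sigma$, and so $\pi(p^0)\in\tube$.

Let $p^*$ be a CE in the basin. Take any path from $p^0$ to $p^*$ in the basin, and consider its image under $\pi$. The image starts with $y\le\eps$, and it lies in $\Sigma$ as long as $y<2$.

\medskip\noindent\emph{Case $\omega\notin\mathcal L$.}
Suppose $y$ reaches $\frac12$. Up to the first such moment the image lies in $\tube$, by Lemma~\ref{lem:qp}(i). At that moment $z_o\le\frac1{100}$, because $\zeta_o\equiv0$. This contradicts Lemma~\ref{lem:qp}(ii). So $y<\frac12$ throughout, and the whole image lies in $\tube$. Hence $p^*$ is near, and $\norm{p^*-p^0}_1\le\eps$. The KKT point close to $\pi(p^*)$ lies in $\tube\cap\Sigma$, by~\eqref{eq:ball} and Lemma~\ref{lem:qp}(i). By Lemma~\ref{lem:qp}(iii), the image ends with $t\ge T-\eps$.

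\medskip\noindent\emph{Case $\omega\in\mathcal L$.}
By Lemmas~\ref{lem:qp}(ii) and~\ref{lem:curve}(iii), every point of $\Sigma$ with $y=\frac12$ lies in $\tube$. So the image lies in $\tube$ whenever $y\le\frac12$: apply Lemma~\ref{lem:qp}(i) from the last preceding moment with $y=\frac12$, or from the start if there is none.

Suppose $p^*$ were near, and let $\xi^*$ be a KKT point within $\eps$ of $\pi(p^*)$. Then $\xi^*\in\Sigma$ by~\eqref{eq:ball}, and its switch is below $2$. By Lemma~\ref{lem:qp}(iii) its switch is at most $\frac15$, so $y(p^*)\le\frac12$ and $\pi(p^*)\in\tube$. By~\eqref{eq:ball} and Lemma~\ref{lem:qp}(i), $\xi^*\in\tube$ as well. Lemma~\ref{lem:qp}(iii) now gives $\omega\notin\mathcal L$, a contradiction. So $p^*$ is far, and $p^*_h\ge1-\eps$. In particular $y$ reaches $\frac12$, and at the first such moment $t>T_0$.

\medskip\noindent\emph{Counting segments.}
In both cases, an initial part of the image stays in $\tube\cap\Sigma$ while $t$ passes from at most $\eps$ to more than $T_0$. At the first visits to $t=4,8,\dots,T_0$, the coordinate of the signal $H_\rA$ is alternately at most $\frac1{100}$ and at least $\frac{99}{100}$. So this coordinate needs at least $2^{K+1}-1\ge2^{|\omega|}$ monotone pieces.

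By part (d), the coordinate is a monotone function of a ratio $\beta_v/\beta_u$. Along a segment of $\Delta$, each of $\beta_u,\beta_v$ is positive and piecewise affine with at most $m$ pieces. Their ratio therefore has at most $2m$ monotone pieces on each segment. This proves (iii). \qed

\section{Stability of Competitive Equilibria}

\begin{theorem}\label{thm:pls}
Finding a locally stable CE of a linear chores market is $\PLS$-complete.
\end{theorem}

\subsection{Hardness}

Let $W$ be an instance of \textsc{Local Max-Cut} on $N$ vertices. Put
\[
H=3W-\mathrm{Id},\qquad M=N\max_{u,v}|H_{uv}|,\qquad \kappa_u=(16M)^{-u},\qquad \Lambda=16/\kappa_N^2 .
\]
Define a matrix $L$ by $L_{uv}=(1+\kappa_v)H_{uv}$ for $v<u$, and $L_{uv}=H_{uv}$ for $v\ge u$. Take variables $z\in[-1,1]^N$ and $a\in[-U,U]^N$, where $U=2+2\Lambda M$, and switches $y\in[-1,1]^N$. Let
\[
\Phi=\frac\Lambda2z^\top Hz+\frac12\sum_u\bigl(a_u+\Lambda\kappa_u(Lz)_u\bigr)^2-\sum_u\bigl(a_uy_u+\tfrac12y_u^2\bigr).
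\]
This has the form~\eqref{eq:switch}, with the switch $y_u$ attached to the variable $a_u$.

\begin{lemma}\label{lem:cut}
If $(z,a,y)$ is a KKT point of $\Phi$ with $y\in\{\pm1\}^N$, then $y$ is a locally maximal cut.
\end{lemma}
\begin{proof}
The function $\Phi$ is strictly convex in $a_u$, and the unconstrained minimizer lies in $(-U,U)$. So $a_u+\Lambda\kappa_u(Lz)_u=y_u$. Then $\partial_{y_u}\Phi=\Lambda\kappa_u(Lz)_u-2y_u$, and the condition $y_u\partial_{y_u}\Phi\le0$ gives
\begin{equation}\label{eq:y}
y_u(Lz)_u\le\frac2{\Lambda\kappa_u}\le\frac{\kappa_u}8 .
\end{equation}

We show by induction on $u$ that $z_u=y_u$. Assume $z_v=y_v$ for all $v<u$. Using $H_{uu}=-1$ and the symmetry of $H$,
\begin{align*}
\frac1\Lambda\partial_{z_u}\Phi=(Hz)_u+\sum_v\kappa_vy_vL_{vu}
&=\Bigl((Hz)_u+\sum_{v<u}\kappa_vH_{uv}z_v\Bigr)-\kappa_uy_u+\sum_{v>u}\kappa_vy_vL_{vu}.
\end{align*}
The bracket equals $(Lz)_u$. The last sum has absolute value at most $2M\kappa_u/(16M)=\kappa_u/8$. By~\eqref{eq:y}, $y_u\partial_{z_u}\Phi\le-\frac34\Lambda\kappa_u<0$. The KKT condition for $z_u$ forces $z_u=y_u$.

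Now $z=y$, and $|(Ly)_u-(Hy)_u|\le M\kappa_1=\frac1{16}$. By~\eqref{eq:y}, $3y_u(Wy)_u-1=y_u(Hy)_u\le\frac3{16}$. Since $y_u(Wy)_u$ is an integer, it is at most $0$.
\end{proof}

Apply Theorem~\ref{thm:embed} to $\Phi$ with $\eps=\frac12$. If $p$ is a locally stable CE, then by (c) the signs of the switch coordinates of $\pi(p)$ are the switches of a KKT point as in Lemma~\ref{lem:cut}. By (d) these signs can be computed in polynomial time. This proves $\PLS$-hardness.

\subsection{Membership}

Membership for arbitrary CE is shown in~\cite{CGMM22}. We need a local search that can stop only at a stable one.

Call a positive $p\in\Delta$ a \emph{vertex} if its MPB graph on all agents and chores is connected. A spanning tree of this graph determines $p$. So vertices are rational, have polynomial size, and can be recognized in polynomial time. The price vector proportional to $(d_{1j})_j$ is a vertex.

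Given a vertex $p$, consider the problem of minimizing $g(q)-\ip pq$. It is the linear program
\[
\min\ \ip B\alpha-\ip pq\qquad\text{subject to}\qquad q_j-\alpha_i\le\log d_{ij}\ \text{ for all }i,j .
\]
Its dual is the transportation problem with costs $\log d_{ij}$, row sums $B$ and column sums $p$. Capacity scaling~\cite{EK72}, with Bellman--Ford for shortest paths, finds an optimal flow $b$ in polynomial time. It uses the costs only to compare lengths of short walks, and these comparisons are between products of the rationals $d_{ij}^{\pm1}$.

The optimal pairs $(q,\alpha)$ are the feasible ones with equality wherever $b_{ij}>0$. This is a system of difference constraints on a strongly connected digraph. The shortest-path distances from any root give a solution with a spanning tree of tight constraints. After exponentiating and normalizing $q$, this is a vertex. If all roots give the same vertex, then $\dist(u,v)=-\dist(v,u)$ for all nodes $u,v$, and the solution is unique up to a common shift. Trying all roots, we arrive at one of two cases.

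In the first case we find a vertex $p'\ne p$ such that $\log p'$ is optimal. We make $p'$ the neighbor of $p$. By optimality and Pinsker's inequality,
\[
F(p')\le F(p)+\ip p{\log p'-\log p}=F(p)-\KL(p\,\|\,p')\le F(p)-\tfrac12\norm{p-p'}_1^2 .
\]
Both vertices have polynomial size, so $F$ drops by at least $2^{-\mathrm{poly}}$. An approximation of $F$ to polynomially many bits therefore serves as the cost.

In the second case, $\log p$ is the unique minimizer up to a shift, and we make $p$ its own neighbor. By~\eqref{eq:ce}, $p$ is a CE. As $g$ is polyhedral, there is $c>0$ such that $g(\log p+v)\ge g(\log p)+\ip pv+c\norm v$ for all $v$ with $\sum_jv_j=0$. On the other hand, $\log\sum_jp_j\exp(v_j)=\ip pv+O(\norm v^2)$. So $p$ is a strict local minimum of $F$ on $\Delta$, and it is locally stable by Proposition~\ref{prop:known}(ii).

Every local optimum of this search is thus a locally stable CE. This completes the proof of Theorem~\ref{thm:pls}. \qed

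\subsection{Maximum Nash Welfare}

The Nash welfare of a CE is the product of the agents' disutilities, raised to the powers $B_i$.

\begin{corollary}\label{cor:nash}
Computing a CE of maximum Nash welfare in a linear chores market is $\NP$-hard.
\end{corollary}
\begin{proof}
At a CE $p$, agent $i$ has disutility $B_i/\beta_i(p)$. So the Nash welfare is proportional to $\exp(-F(p))$. By Proposition~\ref{prop:known}(ii), its maximizers are the global minimizers of $F$. Apply Theorem~\ref{thm:embed} to $\Phi(z)=z^\top Wz$ on $[-1,1]^N$ with $\eps=\frac1{10}$, where $W$ is the adjacency matrix of a graph. By (a) and (b), a global minimizer $p$ has $\Phi(\pi(p))\le\min\Phi+\frac15$. Since $\Phi$ is multilinear, $\min\Phi$ is attained at a sign vector. It is an integer, and it determines the size of a maximum cut.
\end{proof}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:basin}}

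In each case we exhibit a continuous path from $p^0$ through the iterates on which $F\le F(p^0)+\gamma/2$. Its limit points satisfy the same bound and lie in the closure of the basin, so they lie in the basin. Case (a) is Proposition~\ref{prop:known}(i).

For (c), concavity of the logarithm gives
\[
F(p)\le F(p^k)+\sum_iB_i\bigl(\beta_i(p)/\beta_i(p^k)-1\bigr)\qquad(p\in\Delta).
\]
The right-hand side is convex in $p$. It equals $F(p^k)$ at $p^k$ and is no larger at $p^{k+1}$. So $F\le F(p^k)$ on the segment between them.

For (b) we use the envelope argument of~\cite{DD19}. Each $\beta_i$ is convex, Lipschitz, and at least $1/(m\max_jd_{ij})$ on $\Delta$. Every $e\in Z(p)$ has the form $\sum_iB_ig_i/\beta_i(p)-\mathbf 1$ with $g_i\in\partial\beta_i(p)$. Hence we can compute a rational $L\ge1$ such that $F$ is $L$-Lipschitz on $\Delta$, $\norm e\le L$, and
\begin{equation}\label{eq:weak}
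F(q)\ge F(p)+\ip e{q-p}-\tfrac L2\norm{q-p}^2\qquad(p,q\in\Delta,\ e\in Z(p)).
\end{equation}
Put $\eta^*=\gamma/(6L^2)$ and $\Lambda=3L^2/\gamma$. Let $\mathcal D(q,p)$ be $\frac12\norm{q-p}^2$ for relative t\^atonnement, and $\KL(q\,\|\,p)$ for multiplicative t\^atonnement. In both cases $\mathcal D(q,p)\ge\frac12\norm{q-p}^2$, and
\[
\mathcal D(q,p^{k+1})\le\mathcal D(q,p^k)+\eta_k\ip{e^k}{q-p^k}+\eta_k^2L^2\qquad(q\in\Delta).
\]
In the first case this follows by expanding the square. In the second it follows from $\ip{p^k}{e^k}=0$ and from $-\log(1-a)\le a+a^2$ for $|a|\le\frac12$.

Let $\varphi(p)=\min_{q\in\Delta}\{F(q)+\Lambda\mathcal D(q,p)\}$. Then $F-L^2/(2\Lambda)\le\varphi\le F$. If $q$ attains the minimum for $p^k$, then~\eqref{eq:weak} gives $\ip{e^k}{q-p^k}\le\varphi(p^k)-F(p^k)\le0$. So $\varphi(p^{k+1})\le\varphi(p^k)+\Lambda\eta_k^2L^2$. Each step has length at most $\eta^*L$. On the polygonal path through the iterates we therefore have
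\[
F\le F(p^0)+\frac{L^2}{2\Lambda}+\Lambda L^2(\eta^*)^2+\eta^*L^2=F(p^0)+\frac{5\gamma}{12}.\qed
\]

\subsection{Proof of Lemma~\ref{lem:round}}

Let $\kappa=\sqrt{\eps'}$ be less than half the length of every side, and let $\xi$ be an $\eps'$-KKT point. Call a coordinate \emph{low} or \emph{high} if it is within $\kappa$ of its lower or upper endpoint. Moving one coordinate by $\kappa$ shows that $\partial_i\Phi(\xi)\ge-\kappa$ unless $i$ is high, and that $\partial_i\Phi(\xi)\le\kappa$ unless $i$ is low.

So $\xi$ satisfies the following rational linear system up to error $\kappa$. The point lies in the box. Low coordinates equal their lower endpoints and have $\partial_i\Phi\ge0$. High coordinates equal their upper endpoints and have $\partial_i\Phi\le0$. All other coordinates have $\partial_i\Phi=0$.

Every solution of this system is a KKT point with the required agreement. The least achievable error is the value of a rational linear program, so it is either $0$ or at least $2^{-\mathrm{poly}}$. For small enough $\kappa$ the system is therefore feasible. By Hoffman's bound, it has a solution within distance $2^{\mathrm{poly}}\kappa$ of $\xi$~\cite[Chapter 10]{Sch86}. Both polynomials are explicit, and neither depends on the classification of the coordinates. \qed

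\subsection{Proof of Lemma~\ref{lem:rev}}

Take a polynomial-space machine for $\mathcal L$ with a unique accepting configuration $c^*$. Encode its configurations on input $\omega$ as strings of a fixed polynomial length. Let $f$ be the one-step map, extended so that it fixes halting configurations and invalid strings. For a polynomially bounded $k$, the initial configuration $c^0$ satisfies $f^{2^k}(c^0)=c^*$ if and only if $\omega\in\mathcal L$.

Use registers $R_{\rm in},R_{\rm out},R_1,\dots,R_k$. For $i\ne j$, let $U_0(i,j)$ be the involution $R_j\leftarrow R_j\oplus f(R_i)$. For $i,j\notin\{1,\dots,l\}$, let $U_l(i,j)$ be the sequence
\[
U_{l-1}(i,l),\quad U_{l-1}(l,j),\quad U_{l-1}(i,l).
\]
By induction, if $R_1,\dots,R_l$ are zero, then $U_l(i,j)$ adds $f^{2^l}(R_i)$ to $R_j$ and changes nothing else.

The sequence $U_k({\rm in},{\rm out})$ consists of $3^k$ involutions $\mathrm{op}_0,\mathrm{op}_1,\dots$, and $\mathrm{op}_s$ can be read off the ternary digits of $s$ in polynomial time. Let $K=\max\{|\omega|,2k\}$, and pad the sequence with identities to length $2^{K+1}$. Define
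\[
\Pi(s,R)=\bigl(s+1\bmod2^{K+1},\ \mathrm{op}_s(R)\bigr).
\]
Its inverse is $(s,R)\mapsto(s-1,\mathrm{op}_{s-1}(R))$, with $s-1$ taken modulo $2^{K+1}$. Both maps have polynomial-size circuits that can be built in polynomial time. Let $a^0$ have $R_{\rm in}=c^0$ and be zero elsewhere. Let $a^*$ differ from $a^0$ only in having $R_{\rm out}=c^*$. \qed

\end{document}
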